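\documentclass[aps,prd,preprint,showpacs]{revtex4-1}
\usepackage{amsmath}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\title{Renormalization bound on the top-quark mass\\
in a geometrical mean hierarchy at an arbitrary scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometrical mean hierarchy, $m_um_t=m_c^2$ and $m_dm_b=m_s^2$, is imposed
at an unknown scale below the Planck mass, with new physics allowed below that
scale. We show at one loop, for arbitrary quark mixing, that
$m_um_tm_dm_b/(m_cm_s)^2$ cannot fall by more than $1.4\%$ toward high energy.
This holds under explicit weak-coupling conditions in the standard model, in
multi-Higgs models with natural flavor conservation and in supersymmetric
models. Extra family-universal gauge forces and extra wave-function
renormalization of the third generation are allowed. With lattice quark masses
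the hierarchy then requires $m_t(m_t)\le116\pm4$~GeV. The bound is optimal to
about $3\%$ and lies more than ten standard deviations below the measured mass.
We list the scalars whose vertex corrections evade it, and show that one
aligned Higgs doublet restores both relations at the Planck scale.
\end{abstract}
\pacs{12.15.Ff, 11.10.Hi, 14.65.Ha}
\maketitle

The standard model (SM) leaves the six quark masses free. Two of them are
eliminated if the masses of each charge form a geometric progression, that is, if
\begin{equation}
R_u\equiv\frac{m_um_t}{m_c^2}=1\;,\qquad R_d\equiv\frac{m_dm_b}{m_s^2}=1\;.
\label{hier}
\end{equation}
This hierarchy was proposed by Ng and Ng \cite{ngng}. Ng \cite{ng} applied the
first relation at scales $\mu\le m_t$ with two-loop QCD running and found
$m_t(m_t)=160\pm50$~GeV. Yukawa interactions were left out of that calculation.
They are not flavor blind, so they make the prediction depend on the scale
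$\Lambda$ at which Eq.~(\ref{hier}) holds and on the particles lighter than
$\Lambda$.

Both relations were still compatible with the quark masses of 2004
\cite{fritzsch}. Present masses violate them at the weak scale. They can also
be tested at higher scales, one model at a time, with the tables of running
masses for the SM and its minimal supersymmetric extension (MSSM) \cite{ahs}, or
with the scaling laws that hold for small mixing \cite{scaling}. The work
closest to ours is that of Harrison, Krishnan and Scott \cite{hks}. They found
two exact one-loop invariants of the SM whose ratio is approximately
$(R_uR_d)^{-2/3}|V_{ud}|^2$, with the value $0.7^{+1.1}_{-0.4}$ at the time.
Thus $R_uR_d$ hardly runs in the SM. They found no such invariants in the MSSM,
or when the up and down quarks couple to different doublets. We take the
combination $R_uR_d$ from their work and show that it obeys an inequality in
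all these theories and in many of their extensions. The inequality needs no
expansion in the mixing angles. It bounds $m_t$ independently of $\Lambda$, of
$\tan\beta$ and of the masses of the new particles.

Let $Y_u$ and $Y_d$ be the Yukawa matrices, with singular values
$y_u\le y_c\le y_t$ and $y_d\le y_s\le y_b$, and let $U=Y_uY_u^\dagger$ and
$D=Y_dY_d^\dagger$. A dot denotes the derivative with respect to
$\ell=\ln(\mu/M_Z)/16\pi^2$, and $L$ is the value of $\ell$ at $\Lambda$. We
take $\Lambda\ge M_Z$, since QCD and QED do not renormalize $R_u$ or $R_d$.
The renormalization group equations that we consider are
\begin{align}
\dot Y_u&=(\gamma_u+aU+bD+\Gamma_Q)\,Y_u+Y_u\Gamma_u\;,\nonumber\\
\dot Y_d&=(\gamma_d+aD+bU+\Gamma_Q)\,Y_d+Y_d\Gamma_d\;.
\label{rge}
\end{align}
There may be any number of Higgs doublets, but the quarks of each charge couple
to only one of them (natural flavor conservation \cite{gw}). At one loop there
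are three cases \cite{mv,fls,martin}:
\begin{equation}
(a,b)=\begin{cases}
(3/2,\,-3/2) & \text{one doublet for both charges,}\\
(3/2,\,1/2) & \text{different doublets,}\\
(3,\,1) & \text{supersymmetry.}
\end{cases}
\label{ab}
\end{equation}
The real numbers $\gamma_{u,d}$ collect the flavor-blind terms. Gauge
interactions lower them by at most some function $G(\ell)\ge0$, while Yukawa
contributions to wave functions are positive. Hence
\begin{equation}
\gamma_u\ge3\Tr U-G\;,\qquad\gamma_d\ge3\Tr D-G\;,
\label{gam}
\end{equation}
and in the first case of Eq.~(\ref{ab}) both are at least $3\Tr(U+D)-G$. In
the SM, $G=\frac{17}{20}g_1^2+\frac94g_2^2+8g_3^2$. We leave $G$ arbitrary, so
that it can include new family-universal gauge forces and pure QCD terms of any
order.

The positive semidefinite matrices $\Gamma_Q$, $\Gamma_u$ and $\Gamma_d$ are
the contributions of any further Yukawa couplings to the quark wave functions.
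They vanish in the minimal models, and their family-universal parts are counted
in $\gamma_{u,d}$. We assume that they favor the third generation in the weak
sense that
\begin{equation}
\Gamma_{33}\ge2\,\Gamma_{22}
\label{third}
\end{equation}
in the quark mass bases (in both bases for $\Gamma_Q$). In supersymmetry, the
nonrenormalization theorem ensures that new superpotential couplings preserve
the form of Eq.~(\ref{rge}), provided that they do not mix the quark or Higgs
superfields with other fields. The nonsupersymmetric case is examined later.

The theory may change at any number of thresholds, and may pass there from one
case of Eq.~(\ref{ab}) to another. We match at tree level: going upward, $Y_u$
and $Y_d$ are multiplied by numbers not smaller than one, such as $1/\sin\beta$
and $1/\cos\beta$. Finally, we impose the weak-coupling conditions
\begin{equation}
L\le\frac14\;,\qquad y_t^2(\Lambda),\;y_b^2(\Lambda)\le4\pi\;,\qquad
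\eta\equiv\int_0^LG\,d\ell\le3\;.
\label{weak}
\end{equation}
The first allows any $\Lambda$ up to $M_{\rm Pl}=1.2\times10^{19}$~GeV. Over
that whole range $\eta$ is $1.3$ in the SM and $1.5$ in the MSSM.

Our main statement is the following. {\it In every theory obeying
Eqs.~(\ref{rge})--(\ref{weak}), and for any quark mixing, the relation
$R_uR_d=1$ at $\Lambda$ implies}
\begin{equation}
y_t(M_Z)\le1.014\,y_0\;,\qquad
y_0\equiv\frac{y_c^2\,y_s^2}{y_u\,y_d\,y_b}\bigg|_{M_Z}\;.
\label{main}
\end{equation}
The only data used in the proof are $y_s/y_b<0.019$ and $y_c/y_0<0.006$ at $M_Z$.

Consider first an invertible $3\times3$ matrix that obeys $\dot Y=AY+YB$, with
$A$ and $B$ Hermitian. Let $l_i$ and $r_i$ be its unit singular vectors,
$Yr_i=y_il_i$. First-order perturbation theory gives
$\dot y_i={\rm Re}\,(l_i^\dagger\dot Yr_i)$, or
\begin{equation}
\frac{d\ln y_i}{d\ell}=A_{ii}+B_{ii}\;,\qquad
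A_{ii}=l_i^\dagger Al_i\;,\quad B_{ii}=r_i^\dagger Br_i\;.
\label{sv}
\end{equation}
Level crossings do no harm, because the ordered $y_i$ are Lipschitz functions
and Eq.~(\ref{sv}) holds almost everywhere for a suitable choice of singular
vectors. The ratio $R=y_1y_3/y_2^2$ therefore obeys
\begin{equation}
\frac{d\ln R}{d\ell}=\Delta(A)+\Delta(B)\;,\qquad
\Delta(X)=X_{11}+X_{33}-2X_{22}=\Tr X-3X_{22}\;.
\label{dR}
\end{equation}

We apply this to Eq.~(\ref{rge}). The terms $\gamma_{u,d}$ drop out. Every
$\Delta(\Gamma)$ is nonnegative, by Eq.~(\ref{third}) and $\Gamma_{11}\ge0$. Thus
\begin{align}
d\ln R_u/d\ell&\ge a\,(\Tr U-3y_c^2)+b\,(\Tr D-3D_{cc})\;,\nonumber\\
d\ln R_d/d\ell&\ge a\,(\Tr D-3y_s^2)+b\,(\Tr U-3U_{ss})\;,
\end{align}
where $U_{ss}=\sum_{i=u,c,t}|V_{is}|^2y_i^2$ and
$D_{cc}=\sum_{j=d,s,b}|V_{cj}|^2y_j^2$ contain the full mixing matrix $V$. Put
$S=\Tr(U+D)$ and $W=U_{ss}+D_{cc}$. The sum of the two lines can be arranged as
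\begin{equation}
\frac{d\ln(R_uR_d)}{d\ell}\ge(a+b)(S-W)+(a-2b)\,W-3a\,(y_c^2+y_s^2)\;.
\label{key}
\end{equation}
Now $0\le W\le S$ for every $V$, and all three cases of Eq.~(\ref{ab}) satisfy
$-a\le b\le a/2$. The first two terms are therefore nonnegative. They contain
all the explicit dependence on $y_t$, $y_b$ and the mixing. Since $R_u$ and
$R_d$ are continuous at the thresholds,
\begin{equation}
R_uR_d(\Lambda)\ge e^{-\epsilon}\,R_uR_d(M_Z)\;,\qquad
\epsilon=3\int_0^La\,(y_c^2+y_s^2)\,d\ell\;.
\label{mono}
\end{equation}

It remains to show that $\epsilon$ is small in every theory of the class,
including those with large $\tan\beta$. We begin with the integrals
$I_t=\int_0^Ly_t^2\,d\ell$ and $I_b=\int_0^Ly_b^2\,d\ell$.
Equations~(\ref{ab}), (\ref{gam}) and (\ref{sv}) give
\begin{equation}
d\ln y/d\ell\ge\tfrac92\,y^2-G\qquad\text{for }y=y_t\text{ and }y=y_b\;.
\end{equation}
For $b=-3/2$ we have used $3\Tr D\ge\frac32D_{tt}$ and
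$3\Tr U\ge\frac32U_{bb}$. Define $J(\ell)=\int_\ell^Ly^2d\ell'$ and integrate
from $\ell$ to $L$. The jumps at thresholds only raise $y(\Lambda)$, so
\begin{equation}
-\frac19\,\frac{d}{d\ell}\,e^{9J}=y^2e^{9J}\le y^2(\Lambda)\,e^{2\eta}
\le4\pi e^{2\eta}\;.
\end{equation}
A second integration gives
\begin{equation}
e^{3I_t},\;e^{3I_b}\le Z\equiv\left(1+36\pi Le^{2\eta}\right)^{1/3}<22.6\;.
\label{Z}
\end{equation}

Next let $\rho=y_s/y_b$. We have $|b|\le3/2$, $|U_{ss}-U_{bb}|\le y_t^2$ and
$\Gamma_{22}\le\Gamma_{33}$, so Eq.~(\ref{sv}) implies
\begin{equation}
d\ln\rho/d\ell\le-a\,y_b^2(1-\rho^2)+\tfrac32\,y_t^2\;.
\end{equation}
The function $w=\rho^2\exp(-3\int_0^\ell y_t^2d\ell')$ is then nonincreasing,
and $\rho^2\le x_d\equiv Z\rho^2(M_Z)$ at all scales. More precisely,
\begin{equation}
-\dot w\ge2a\,y_b^2(1-\rho^2)\,w\ge2a\,y_s^2\,(1-x_d)/Z\;.
\end{equation}
Because $w$ starts at $x_d/Z$ and stays positive,
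$\int_0^La\,y_s^2\,d\ell\le x_d/[2(1-x_d)]$. The same steps apply to the charm
quark, with $x_u=Z\,(y_c/y_t)^2$ evaluated at $M_Z$. Hence
\begin{equation}
\epsilon\le\frac32\left[\frac{x_u}{1-x_u}+\frac{x_d}{1-x_d}\right].
\label{eps}
\end{equation}
If $y_t(M_Z)\le y_0$ there is nothing to prove. Otherwise $y_c/y_t<0.006$ at
$M_Z$, so that $x_u<0.00082$, $x_d<0.0082$ and $\epsilon<0.0137$. Since
$R_uR_d(M_Z)=y_t/y_0$, Eq.~(\ref{mono}) gives $y_t\le e^\epsilon y_0<1.014\,y_0$.
This proves Eq.~(\ref{main}).

For the numerical value we use the lattice results \cite{lattice}
$m_u=2.130(41)$~MeV, $m_d=4.675(56)$~MeV and $m_s=92.47(69)$~MeV at 2~GeV,
together with $m_c/m_s=11.783(25)$, $m_b/m_s=53.94(12)$ and $m_b/m_c=4.578(8)$.
The QCD renormalization cancels in mass ratios. It enters only through
$y_b(M_Z)=0.01630(9)$, which we take from Ref.~\cite{ahs}. We add the errors in
quadrature and allow a further $1\%$ for electroweak corrections to the ratios;
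the QED logarithm is $(\alpha/2\pi)\ln(M_Z/2\,{\rm GeV})=0.5\%$. At $M_Z$ this gives
\begin{equation}
\frac{y_c^2}{y_u}=1.82(4)\;,\qquad R_d=2.73(5)\;,\qquad
y_0=y_b\,\frac{m_c^2}{m_b^2}\,\frac{m_s^2}{m_um_d}=0.668(20)\;.
\label{data}
\end{equation}
The two ratios used in the proof are $y_s/y_b=0.0185$ and $y_c/y_0=0.0053$. As
a check, the five couplings of Ref.~\cite{ahs}, which include the electroweak
matching, give $y_0=0.672$.

With $m_t(\mu)=y_t(\mu)\times174.1$~GeV, Eq.~(\ref{main}) reads
$m_t(M_Z)\le117.9\pm3.5$~GeV. Between $M_Z$ and this mass the running rate is
$(\frac92y_t^2-G)/16\pi^2=-0.067$. The hierarchy therefore requires
\begin{equation}
m_t(m_t)\le116\pm4\ {\rm GeV}\;.
\label{result}
\end{equation}
The measured coupling is $y_t(M_Z)=0.967(4)$ \cite{ahs}, or
$m_t(m_t)\simeq163$~GeV. It gives $\ln R_uR_d(M_Z)=0.37\pm0.03$, which exceeds
the allowed $0.014$ by more than ten standard deviations. Only the product of
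the two relations was used. With the measured top quark, any mass pattern
imposed at any scale in these theories must have
\begin{equation}
R_uR_d(\Lambda)\ge1.43\pm0.04\;.
\end{equation}

The exclusion is insensitive to the limit chosen for $\eta$. Even for $\eta=7$,
Eqs.~(\ref{Z}) and (\ref{eps}) give $\epsilon<0.22$. Two-loop Yukawa terms and
finite threshold corrections lie outside the proof. For $\eta\le3$ they would
have to change $R_uR_d$ by a factor of $1.4$ to remove the conflict. In the SM
we can estimate the two-loop effect from Eqs.~(6) and (7) of Ref.~\cite{luo}.
Keeping only the top coupling, the addition to $d\ln(R_uR_d)/d\ell$ is
\begin{equation}
\frac{y_t^2}{16\pi^2}\left[\frac54\,y_t^2-6\lambda+\frac95\,g_1^2+9g_2^2\right],
\end{equation}
where the Higgs quartic term is $\frac12\lambda|\Phi|^4$. The terms
$g_3^2y_t^2$ cancel between $R_u$ and $R_d$. The bracket is about 4 and
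$I_t\simeq0.09$ up to $M_{\rm Pl}$, so $\ln R_uR_d$ rises by about $0.002$.

We now ask which interactions can evade Eq.~(\ref{result}). Keep the gauge group
and the fermions of the SM, and add arbitrary scalars. In the general one-loop
formula \cite{mv}, the only Yukawa term that is not a wave-function
renormalization is the vertex term $2Y^kY^{j\dagger}Y^k$, where $j$ labels the
external scalar and $k$ the exchanged one.

For the coupling $Qu^c\Phi$, the external Higgs field must attach to a fermion
pair $(f_1,f_2)$ that couples to $\Phi^\dagger$. This pair is $(Q,d^c)$ or
$(L_L,e^c)$, in either order, where $L_L$ is the lepton doublet. The exchanged
scalar must couple to $Qf_1$, and its conjugate to $u^cf_2$. For the coupling
$Qd^c\Phi^\dagger$ the pair is $(Q,u^c)$, which gives no further cases. Up to
conjugation, gauge invariance leaves the following scalars and pairs of couplings:
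\begin{equation}
\begin{array}{ll}
(1,2,\frac12)\text{ or }(8,2,\frac12):\quad & Qu^c\text{ and }Qd^c\;,\\
(3,1,-\frac13)\text{ or }(\bar6,1,-\frac13):\quad & QQ\text{ and }u^cd^c\;,\\
(3,1,-\frac13): & QL_L\text{ and }u^ce^c\;,\\
(3,2,\frac76): & Qe^c\text{ and }u^cL_L\;.
\end{array}
\label{list}
\end{equation}
Only color-singlet doublets can mix with $\Phi$, and flavor-conserving doublets
are already included in Eq.~(\ref{ab}). Every other scalar contributes only to
the matrices $\Gamma$ and to the flavor-blind terms. Under Eqs.~(\ref{third})
and (\ref{weak}), running can therefore restore the hierarchy only if the
doublets violate natural flavor conservation, or if one of the four colored
scalars in Eq.~(\ref{list}) has both couplings of a pair.

The first possibility does work. Let two doublets be present above a scale $M$.
Assume that their couplings are aligned \cite{pich} at $\Lambda$, a boundary
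condition whose flavor-changing effects were studied in Refs.~\cite{bis,ghs}.
In a suitable basis only $\Phi_1$ couples to the up quarks. The down quarks
couple to $\Phi_1$ and $\Phi_2$ through $Y_{d1}=Y_\Lambda\cos\theta$ and
$Y_{d2}=Y_\Lambda\sin\theta$ at $\Lambda$. The doublet that stays light below
$M$ is $\Phi_1\cos\phi+\Phi_2\sin\phi$. From here on we keep only the top
coupling $y$ of $\Phi_1$ in the Yukawa loops, since the other couplings are at
most a few times $10^{-2}$ in our examples. Equations~(3) and (4) of
Ref.~\cite{fls} reduce to
\begin{align}
\dot Y_u&=\left(3y^2-G+\tfrac32y^2P\right)Y_u\;,\nonumber\\
\dot Y_{d1}&=\left(3y^2-G'-\tfrac32y^2P\right)Y_{d1}\;,\label{two}\\
\dot Y_{d2}&=\left(-G'+\tfrac12y^2P\right)Y_{d2}\;.\nonumber
\end{align}
Here $P$ is the constant projector on the left-handed top quark, and $G'$ is
the gauge term of the down quarks.

Put $z=\exp(-\frac12\int_M^\Lambda y^2d\ell)$. Up to overall factors, the
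couplings of the light doublet at $M$ are
\begin{gather}
Y_u(M)\propto(1-P+z^3P)\,Y_u(\Lambda)\;,\qquad
Y_d(M)\propto(1-P+\chi P)\,Y_\Lambda\;,\nonumber\\
\chi=\frac{z^3+\tau z}{z^6+\tau}\;,\qquad\tau=\tan\theta\tan\phi\;.
\label{chi}
\end{gather}
The equation for $y$ has the familiar solution \cite{hill}
\begin{equation}
9F\,y^2(M)=1-z^{18}\;,\qquad y^2(\Lambda)=y^2(M)\,E(\Lambda)\,z^{-18}\;,
\label{hill}
\end{equation}
with $E(\mu)=\exp(-2\int_M^\mu G\,d\ell)$ and $F=\int_M^\Lambda E\,d\ell$.
The relation $R_u(\Lambda)=1$ is equivalent to $R_u(M)=z^3$. The top coupling
of the light doublet, $y_t=y\cos\phi$, must then satisfy
\begin{equation}
9F\,y_t^2(M)=\left[1-R_u^6(M)\right]\cos^2\phi\;.
\label{up}
\end{equation}
For the down quarks we apply Eq.~(\ref{dR}) to $(1-P+e^{-\sigma}P)\,Y_d(M)$,
with $\sigma$ running from 0 to $\ln\chi$. It gives
$d\ln R/d\sigma=-1+3|V_{ts}(\sigma)|^2$. For small mixing and $y_s\ll y_b$,
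rescaling the top row gives $V_{ts}(\sigma)=e^\sigma V_{ts}$. To order
$|V_{ts}|^2$, the relation $R_d(\Lambda)=1$ is thus
\begin{equation}
\ln\chi=\ln R_d(M)+\tfrac32\,|V_{ts}|^2(\chi^2-1)\;,\qquad|V_{ts}|\simeq0.04\;.
\label{down}
\end{equation}
We use this solution in three ways.

First, setting $\theta=\phi=0$ and $M=M_Z$ gives the SM, and Eq.~(\ref{up})
extends the calculation of Ref.~\cite{ng} to any $\Lambda$. It is a cubic
equation for $y_t^2$, because $R_u(M_Z)=y_t/1.82$. At one loop
$E=\prod_i(1-2\beta_ig_i^2\ell)^{c_i/\beta_i}$, where $\ell$ and $g_i$ refer to
the starting scale and $c_i=(\frac{17}{20},\frac94,8)$. The coefficients
$\beta_i$ are $(\frac{41}{10},-\frac{19}6,-7)$ for one doublet and
$(\frac{21}5,-3,-7)$ for two. With $g_i^2(M_Z)=(0.2127,\,0.4237,\,1.470)$
\cite{ahs}, $F$ rises from 0 to $0.066$ as $\Lambda$ goes from $M_Z$ to
$M_{\rm Pl}$. The predicted $y_t(M_Z)$ falls from $1.82$ to $1.23$, so the
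up-quark relation alone needs a top mass of about 210~GeV or more. Comparison
with Eq.~(\ref{result}) shows that no top mass satisfies both relations in the SM.

Second, $\theta=0$ with $\phi\ne0$ is a flavor-conserving model, and it shows
that the bound is nearly attained. Here $\chi=z^{-3}$. For $M=M_Z$,
Eq.~(\ref{down}) gives $\chi=2.77$, so both relations hold at $\Lambda$ if
$y_t/y_0=R_d/\chi=0.98$. Take $L=1/4$ and a constant $G=12$, as for gauge
couplings that stop running near the weak scale. Then $\eta=3$ and $F=0.0416$,
and Eq.~(\ref{hill}) gives $y^2(M)=2.7$ and $y^2(\Lambda)=3.0$, with
$\cos\phi=0.40$. All the conditions (\ref{weak}) are met. The factor $1.014$ in
Eq.~(\ref{main}) therefore cannot be lowered by more than about $3\%$.

Third, $\theta\ne0$ accommodates the measured top quark with the ordinary gauge
couplings. Take $M=10$~TeV and $\Lambda=M_{\rm Pl}$. The SM running from $M_Z$
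to $M$ has $F=0.0218$ and $E=0.543$. It gives $y_t=0.788$, $R_u=0.549$ and
$R_d=2.64$ at $M$. From $M$ to $\Lambda$ we have $F=0.0815$ and $E=0.142$. The
hierarchy requires $z=0.819$ and $\chi=2.68$, and hence
$\tau=(z^3-\chi z^6)/(\chi-z)=-0.14$. Equations~(\ref{chi})--(\ref{up}) then give
\begin{equation}
\tan\phi\simeq1.07\;,\qquad\tan\theta\simeq-0.13\;,\qquad
y(M)\simeq1.15\;,\qquad y(\Lambda)\simeq2.6\;.
\label{model}
\end{equation}
Both relations now hold at the Planck scale, with all six measured masses and
within the conditions (\ref{weak}). The mechanism is a destructive interference
between the two doublets, which is stronger for $d$ and $s$ than for $b$. The
assumption of flavor conservation in Eq.~(\ref{main}) thus cannot be dropped.
In this model the hierarchy fixes the two angles, so it predicts the quark
couplings of the heavy doublet instead of the top mass. We have not studied the
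scalar potential, which does not enter Eq.~(\ref{two}), and we have not imposed
the mixing-angle relations of Ref.~\cite{ngng}.

To summarize, we have bounded the top-quark mass in the geometrical mean
hierarchy without choosing the scale of the hierarchy or the spectrum below it.
In weakly coupled flavor-conserving theories, with or without supersymmetry,
the third-generation Yukawa couplings cannot lower $R_uR_d$ toward high energy
at one loop, whatever the quark mixing. The estimate $160\pm50$~GeV is replaced
by the nearly optimal bound $m_t(m_t)\le116\pm4$~GeV, which excludes the
hierarchy throughout this class. Outside the class, one aligned doublet with
the couplings of Eq.~(\ref{model}) is enough to restore it.

\end{document}
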